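# Exact and stable vortex–vortex breathing patterns in Bose–Einstein condensates with unequal interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the Manakov limit of the two-component nonlinear Schrödinger system, an $SO(2)$ rotation turns a vortex–bright soliton into a breathing vortex–vortex state. For unequal interaction strengths the rotation is no longer a symmetry, and the survival of these states has been examined numerically. We prove that they survive as exact solutions. In a harmonic trap, in two or three dimensions and at any atom number, the rotated solitons that beat more slowly than the trap frequency continue to all interaction coefficients near the Manakov limit, apart from a discrete set of exceptions. We also obtain the first-order shift of the frequency. Below a threshold value of the angular momentum per atom, the solutions are the unique energy minimizers at fixed populations and angular momentum, and they are orbitally stable for all time. The threshold is always positive and tends to $2/3$ at weak coupling. In two dimensions it exceeds $1/5$ at every coupling.

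## I. Introduction

The Manakov system [1] couples two nonlinear Schrödinger fields through equal self- and cross-interactions. Any unitary mixing of its components maps solutions to solutions. Applied to a dark–bright soliton, this gives a dark–dark soliton whose two densities beat in time [2]. Such states have been observed in $^{87}$Rb Bose–Einstein condensates (BECs), whose interaction coefficients differ by only a few percent [3,4].

Charalampidis, Wang, Kevrekidis, Frantzeskakis and Cuevas-Maraver [5] carried the construction to two (2D) and three (3D) dimensions. Rotating the vortex–bright soliton [6], they obtained two vortices, or two vortex lines (VLs), that orbit each other. These states are exact only for equal coefficients. For unequal ones, the simulations of Ref. [5] show recurrences accompanied by density modulations, and the limits of this robustness were left open. In later one-dimensional simulations, rotated multi-soliton patterns lasted for several hundred periods and then became disordered [7].

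Related states appear in the theory of rotating mixtures. Kasamatsu, Tsubota and Ueda [8] studied the corresponding spin textures numerically and with trial functions. For equal coefficients and weak coupling, Bargi *et al.* [9] found that the lowest states at small angular momentum occupy only the orbitals $m=0$ and $m=1$; see also the exact solution of Ref. [10]. Both works are confined to the lowest Landau level. At arbitrary coupling, Seiringer [11] used convexity in the density to show that the density-matrix relaxation of the problem has a unique minimizer, of finite rank. For a single component, rotating vortex configurations have been constructed at small amplitude [12], and minimizers at fixed angular momentum were studied in Ref. [13].

In the present work, we prove that the vortex–vortex and VL–VL states persist as exact solutions for unequal coefficients, and we give a range in which they are nonlinearly stable. To our knowledge, neither statement was available. The atom number is arbitrary throughout. The main step is an inequality between the levels of the mean-field Hamiltonian, which also extends the two-orbital picture of Ref. [9] beyond the lowest Landau level. In section II, we set up the model. In section III, we state the results, and then prove the level inequality (III.A and III.B), existence (III.C) and stability (III.D). In section IV, we discuss what remains open.

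## II. The model and analytical setup

In dimension $d=2$ or $3$, we consider

$$
\begin{aligned}
i\partial_t\Phi_-&=h\Phi_-+(g_{11}|\Phi_-|^2+g_{12}|\Phi_+|^2)\Phi_-,\\
i\partial_t\Phi_+&=h\Phi_++(g_{12}|\Phi_-|^2+g_{22}|\Phi_+|^2)\Phi_+,
\end{aligned}\tag{1}
$$

with $h=-\frac12\nabla^2+\frac12|\mathbf r|^2$. The trap strength $\Omega$ has been scaled to one. We use cylindrical coordinates $(r,\theta,z)$, omitting $z$ in 2D, and set $\hat L=-i\partial_\theta$. We write $g_{jk}=1+\varepsilon_{jk}$ and $|\varepsilon|=\max|\varepsilon_{jk}|<1$.

Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product, $\|\cdot\|$ its norm, and $X$ the space of pairs with $\|\Phi\|_X^2=\langle\Phi,h\Phi\rangle<\infty$. Equation (1) is globally well posed in $X$, by the same proof as in the scalar case [14,15]. It conserves $N_\pm=\|\Phi_\pm\|^2$, $L=\langle\Phi,\hat L\Phi\rangle$ and $E_\varepsilon=E_0+Q_\varepsilon$, where

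$$
E_0=\langle\Phi,h\Phi\rangle+\tfrac12\int|\Phi|^4,\qquad
Q_\varepsilon=\tfrac12\int\left(\varepsilon_{11}|\Phi_-|^4+2\varepsilon_{12}|\Phi_-|^2|\Phi_+|^2+\varepsilon_{22}|\Phi_+|^4\right).
$$

We use three standard facts. The space $X$ embeds compactly in $L^2\cap L^4$. One has $h\ge|\hat L|+d/2$. The stationary profiles below are smooth and have Gaussian decay together with their derivatives.

At $\varepsilon=0$, the vortex–bright soliton with $N$ atoms, a fraction $\ell$ of them in the vortex component, is

$$
S=(f_1e^{i\theta},f_0)^T,\qquad f_j=\sqrt{N_j}\,\psi_j,\qquad N_0=(1-\ell)N,\quad N_1=\ell N .
$$

Here $\psi_0,\psi_1$ are axisymmetric, normalized, positive off the axis, and satisfy

$$
H\psi_0=\mu_+\psi_0,\qquad H(\psi_1e^{i\theta})=\mu_-\psi_1e^{i\theta},\qquad H=h+\rho,\quad \rho=f_0^2+f_1^2. \tag{2}
$$

Its angular momentum is $L=\ell N$. Let $H_m$ be the restriction of $H$ to the sector $\hat L=m$, and let $e_m=e_{-m}$ be its lowest eigenvalue, which is simple. By positivity, $e_0=\mu_+$ and $e_1=\mu_-$. The beating frequency is $\omega=\mu_--\mu_+>0$.

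Following Ref. [11], we exploit convexity in the density, in the form of the identity

$$
E_0(\Phi)=\langle\Phi,H\Phi\rangle+\tfrac12\big\||\Phi|^2-\rho\big\|^2-\tfrac12\|\rho\|^2 . \tag{3}
$$

**Lemma 1.** *For $N>0$ and $0\le\ell<1$, Eq. (2) has exactly one such solution. It is analytic in $(N,\ell)$, up to $N=0$, and $\omega$ is strictly increasing in $\ell$.*

*Proof.* A solution is obtained by minimizing $E_0$ over pairs $(ae^{i\theta},b)$, with $a,b$ axisymmetric of masses $N_1,N_0$. At $\ell=0$, $\psi_1$ then comes from a linear problem. By (3), any solution is the only minimizer up to phases, which gives uniqueness.

If $E(\ell)$ is the minimum, (3) also gives

$$
E(\ell')-E(\ell)\ge N\omega(\ell)(\ell'-\ell)+\tfrac12\|\rho_{\ell'}-\rho_\ell\|^2 .
$$

The last term is positive for $\ell'\ne\ell$, because equal densities would give the same $\psi_0,\psi_1$. Adding the inequality with $\ell,\ell'$ exchanged proves monotonicity.

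The linearization of (2) is Fredholm of index zero. An element of its kernel satisfies

$$
(H_j-e_j)\xi_j+\dot\rho\,\psi_j=\dot e_j\psi_j,\qquad \langle\psi_j,\xi_j\rangle=0,\qquad \dot\rho=2\textstyle\sum_jN_j\psi_j\xi_j .
$$

Pairing with $N_j\xi_j$ and summing gives $\sum_jN_j\langle\xi_j,(H_j-e_j)\xi_j\rangle+\frac12\|\dot\rho\|^2=0$. Thus $\dot\rho=0$, and then $\dot e_j=0$ and $\xi_j=0$. The implicit function theorem gives an analytic branch. Along it the two eigenvalues remain the lowest in their sectors, so the profiles remain positive. ∎

Now apply the rotation $R(\delta)=\begin{pmatrix}\cos\delta&-\sin\delta\\ \sin\delta&\cos\delta\end{pmatrix}$ to the time-dependent soliton. The result is $e^{-i\mu_+t}\Psi^0(r,\theta-\omega t,z)$, where $\Psi^0=R(\delta)S$. The breathing is therefore a rigid rotation in space, and its populations satisfy

$$
N_--N_+=(2L-N)\cos2\delta. \tag{4}
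$$

Spatial rotations remain a symmetry when $\varepsilon\neq0$. We therefore look for solutions

$$
\Phi_\pm=e^{-i\nu_\pm t}\,\Psi_\pm(r,\theta-\omega^\varepsilon t,z), \tag{5}
$$

whose profiles are the critical points of $E_\varepsilon-\omega^\varepsilon L-\nu_-N_--\nu_+N_+$.

At $\varepsilon=0$, the relevant linear operator is $K=H-\mu_+-\omega\hat L$. It annihilates $f_0$ and $f_1e^{i\theta}$. It is nonnegative with no further kernel exactly when

$$
e_m-e_0>m\,\omega\qquad\text{for all } m\ge2. \tag{G}
$$

Condition (G) implies $\omega<1$. Indeed, the trial function $(re^{i\theta})^me^{-|\mathbf r|^2/2}$ gives $e_m\le m+d/2+o(1)$ as $m\to\infty$, while $e_0>d/2$. Since also $e_m\ge m+d/2$, only finitely many $m$ then matter, and (G) is an open condition on $\ell$.

Let $\ell_*(N)\le1$ be the largest number such that (G) holds for $0\le\ell<\ell_*$. By Lemma 1, $\omega<1$ holds exactly on an interval $0\le\ell<\ell_1(N)$, and $\ell_1\ge\ell_*$.

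## III. Analytical results

**Theorem 1 (Manakov limit).** *For every $N>0$ one has $\ell_*>0$, and $\ell_*\to2/3$ as $N\to0$. In 2D,*

$$
\ell_*(N)>\tfrac15\ \text{ for all } N>0,\qquad \liminf_{N\to\infty}\ell_*(N)\ge\tfrac13 .
$$

*For $0<\ell<\ell_*$, the minimizers of $E_0$ with total mass $N$ and angular momentum $\ell N$ are exactly the states $US$ with $U\in U(2)$.*

**Theorem 2 (existence).** *For every $N>0$ there is a set $Z\subset[\ell_*,\ell_1)$, with no accumulation point below $\ell_1$, for which the following holds. Fix $\ell\in(0,\ell_1)$ with $\ell\notin Z\cup\{1/2\}$, and fix $\delta\in(0,\pi/2)$. For all small $\varepsilon$, Eq. (1) has a solution of the form (5) with the same $N_\pm$ and $L$ as $\Psi^0$. The data $(\Psi^\varepsilon,\omega^\varepsilon,\nu_\pm^\varepsilon)$ are analytic in $\varepsilon$ and reduce to $(\Psi^0,\omega,\mu_+)$ at $\varepsilon=0$. Both densities have minimal period $2\pi/\omega^\varepsilon$, and*

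$$
\omega^\varepsilon=\omega+\partial_L Q_\varepsilon(\Psi^0)\big|_{N_\pm}+O(|\varepsilon|^2). \tag{6}
$$

*In 2D, fix a sufficiently large disc. For small $\varepsilon$, each component has exactly one zero in it. The two zeros are vortices of charge one on opposite sides of the trap center.*

Let $\Gamma_\varepsilon$ be the orbit of $\Psi^\varepsilon$ under rotations about the axis and phase shifts of each component.

**Theorem 3 (stability).** *Assume in addition that $\ell<\ell_*$. For small $\varepsilon$, $\Gamma_\varepsilon$ is the set of all minimizers of $E_\varepsilon$ with the given $N_\pm$ and $L$. There are $C,\kappa>0$, independent of $\varepsilon$, such that every solution of (1) with $\operatorname{dist}_X(\Phi(0),\Gamma_\varepsilon)<\kappa$ obeys*

$$
\sup_{t\in\mathbb R}\operatorname{dist}_X(\Phi(t),\Gamma_\varepsilon)\le C\operatorname{dist}_X(\Phi(0),\Gamma_\varepsilon).
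$$

In 2D, Eq. (4) shows that Theorem 3 covers all $N_\pm$ and $L$ with $0<L<\min(N_-,N_+)$ and $L\le N/5$. The theorem also shows that a rotated soliton, evolved with unequal coefficients as in Ref. [5], stays within $O(|\varepsilon|)$ of an exact breathing state for all time.

### A. Level ordering in 2D and 3D

We begin with the last claim of Theorem 1. If $\Phi$ has total mass $N$ and angular momentum $\ell N$, then (3) gives

$$
E_0(\Phi)-E_0(S)=\langle\Phi,K\Phi\rangle+\tfrac12\big\||\Phi|^2-\rho\big\|^2. \tag{7}
$$

Under (G) both terms are nonnegative. They vanish exactly when $\Phi=MS$ for a constant matrix $M$, with $|MS|^2=|S|^2$. The functions $f_0^2$, $f_1^2$ and $f_0f_1e^{\pm i\theta}$ are linearly independent, so $M$ is unitary.

It remains to prove (G). Ordering theorems of this type are known for potentials that are convex in $r^2$ [16]. Our potential is determined self-consistently and need not have that property.

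Suppose that $\rho$ is radial, which is the case in 2D, and in 3D at $\ell=0$. Put $s=|\mathbf r|^2$, with primes denoting $d/ds$. Write $\psi_1=r\,v(s)\psi_0$ and define

$$
F=f_0^2,\qquad q=-F'/F,\qquad \eta=-2v'/v,\qquad p=1-s\eta .
$$

Equation (2) gives

$$
sq'+\tfrac d2q-\tfrac12sq^2=\mu_+-\tfrac12s-\rho, \tag{8}
$$

$$
\big(s^{d/2+1}Fv\eta\big)'=s^{d/2}Fv\,(\omega-q), \tag{9}
$$

$$
\big(s^{(d-1)/2}Fvp\big)'=s^{(d-1)/2}Fv\Big(\frac{d-1}{2s}-\omega\Big). \tag{10}
$$

The differentiated quantities in (9) and (10) vanish at $0$ and $\infty$. Note that $q$ is not constant, since otherwise (8) would make $\rho$ affine in $s$.

**Lemma 2.** *Let $\rho$ be radial. Then $p>0$ and $q>0$ for $s>0$. If $\eta\ge0$ everywhere, then (G) holds. At $\ell=0$ one has $\eta>0$ on $[0,\infty)$.*

*Proof.* The right side of (10) changes sign once, from positive to negative, so $p>0$. Since $(sv^2)'=v^2p$, the ratio $f_1^2/F$ is nondecreasing. Let $\partial$ denote the radial derivative and $H^{(1)}$ the radial operator with angular momentum one. Differentiating the equation for $f_0$ gives

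$$
(H^{(1)}-\mu_++2\rho)\,\partial f_0=-\big(|\mathbf r|+F\,\partial(f_1^2/F)\big)f_0<0 .
$$

The operator on the left is at least $\omega>0$. The maximum principle yields $\partial f_0<0$, that is, $q>0$.

Next let $w=v\,re^{i\theta}$. Then $K(\psi_0w)=0$ and $\nabla w\cdot\nabla w=(p^2-1)w^2/s$. The chain rule gives

$$
K(\psi_0w^m)=\frac{m(m-1)}{2s}(1-p^2)\,\psi_0w^m .
$$

The profile $\psi_0|w|^m$ is positive off the axis. By the ground-state representation, $K\ge m(m-1)(1-p^2)/(2s)$ in the sector $\hat L=m$. If $\eta\ge0$, then $0<p\le1$. Moreover $p\not\equiv1$, by (9) and because $q$ is not constant. This proves (G).

Finally let $\ell=0$, so that $\rho=F$. Differentiating (8) gives

$$
\big(s^{d/2+1}Fq'\big)'=s^{d/2}F\left[\tfrac12(q^2-1)+qF\right].
$$

Suppose that $q'<0$ on a maximal interval. The bracket is decreasing there. But $s^{d/2+1}Fq'$ is negative there and vanishes at both ends, so its derivative must be negative first and positive later. This is impossible. Hence $q$ is nondecreasing and nonconstant, and (9) gives $q(0)<\omega$ and $\eta>0$ on $[0,\infty)$. ∎

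Since (G) is open, $\ell_*>0$ for every $N$.

For $N\to0$, first-order perturbation theory gives

$$
e_m=m+\tfrac d2+c_dN a_m+O(N^2),\qquad a_m=2^{-m}\left[1+\tfrac12\ell(m-1)\right],
$$

with $c_d=(2\pi)^{-d/2}$, locally uniformly in $\ell$ for each $m$. The second differences are

$$
a_{m+1}-2a_m+a_{m-1}=2^{-m-2}\,[2+\ell(m-4)] .
$$

For $\ell<2/3$ they are positive for all $m\ge1$, which settles $m\le6$. For $m\ge7$,

$$
e_m-e_0-m\omega\ge7(1-\omega)-(e_0-d/2)=c_dN(\tfrac52-3\ell)+O(N^2)>0 .
$$

For $\ell>2/3$, (G) fails at $m=2$ when $N$ is small. Hence $\ell_*\to2/3$.

### B. A bound for all atom numbers in 2D

Let $d=2$, and define

$$
G=f_1^2/s,\qquad \tau=G/F,\qquad k=q+\eta .
$$

Then $G'=-kG$, $\tau'=-\eta\tau$, $\rho=F+sG$ and $\rho'=Gp-q\rho$. Equations (8) and (9) yield

$$
sk'+2k-\tfrac12sk^2=\mu_--\tfrac12s-\rho,\qquad s\eta'+2\eta-s\eta\left(q+\tfrac12\eta\right)=\omega-q, \tag{11}
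$$

$$
(Fp)'=F\left[\tfrac12\eta(1+p)-\omega\right],\qquad (sGp)'=\tfrac12G(1+p^2)-\omega sG. \tag{12}
$$

For $\lambda>0$, put $\varphi_\lambda=e^{\lambda s/2}\sqrt F$ and $\chi_\lambda=e^{\lambda s/2}\sqrt G$. These satisfy

$$
\begin{aligned}
(se^{-\lambda s}\varphi_\lambda')'&=\tfrac12e^{-\lambda s}\left[\rho+\tfrac12(1-\lambda^2)s-\mu_++\lambda\right]\varphi_\lambda,\\
(s^2e^{-\lambda s}\chi_\lambda')'&=\tfrac12se^{-\lambda s}\left[\rho+\tfrac12(1-\lambda^2)s-\mu_-+2\lambda\right]\chi_\lambda .
\end{aligned}\tag{13}
$$

For $\lambda=1$, both brackets are negative at large $s$. Integrating from infinity gives

$$
q<1\ \text{ and }\ k<1\qquad\text{for large } s. \tag{14}
$$

For $\lambda=\omega$, both brackets equal

$$
W=\rho+cs-\mu_++\omega,\qquad c=\tfrac12(1-\omega^2).
$$

If $\omega<1$, then $W>0$ for $s\ge(\mu_+-\omega)/c$. Integrating (13) from infinity gives $q>\omega$ there, and (9) then gives

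$$
\eta>0\qquad\text{for } s\ge(\mu_+-\omega)/c. \tag{15}
$$

The key tool is a pair of quantities modeled on the first integrals of the Garnier system [17], which describes stationary Manakov profiles in one dimension:

$$
P_0=F\left[\mu_+-\tfrac12s-\tfrac12\rho+\tfrac12sq^2\right]-\frac{FGp^2}{4\omega},
$$

$$
P_1=G+sG\left[\mu_--\tfrac12s-\tfrac12\rho-k+\tfrac12sk^2\right]+\frac{FGp^2}{4\omega}.
$$

By (8) and (11), the parts without $1/\omega$ have derivatives $-\frac12F(1+q^2)-\frac12FGp$ and $-\frac12sG(1+k^2)+\frac12FGp$, respectively. By (12), $(FGp^2)'=FGp(\eta-2\omega)$. Therefore

$$
P_0'=-\tfrac12F(1+q^2)-\frac{FGp\eta}{4\omega},\qquad P_1'=-\tfrac12sG(1+k^2)+\frac{FGp\eta}{4\omega}. \tag{16}
$$

Both quantities vanish at infinity.

**Lemma 3.** *Let $\ell>0$. If $\eta\ge0$ everywhere and $\tau(0)\le2\omega/3$, then $\eta>0$ on $[0,\infty)$ and $k\le1$.*

*Proof.* By Lemma 2, (G) holds, so $\omega<1$ and $c>0$. Also $\tau\le2\omega/3$ everywhere.

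*Step 1: an inequality at a zero of $\eta$.* Suppose that $\eta(s_0)=0$. It is a minimum, so (11) gives $q=k=\omega$ and $p=1$ at $s_0$. Equation (8) reads $W=\omega-q-sq'+\frac12s(q^2-\omega^2)$. Differentiating the second equation in (11), we find:

- if $s_0>0$, then $W(s_0)=s_0^2\eta''(s_0)\ge0$;
- if $s_0=0$, then $W(0)=0$ and $W'(0)=6\eta'(0)\ge0$.

By (12) and (15), $\omega\int_{s_0}^\infty F\,ds>F(s_0)$. Using (16) and $\frac12(1+q^2)\ge c+\omega q$, we obtain

$$
P_0(s_0)\ge\int_{s_0}^\infty F(c+\omega q)\,ds>\Big(\frac c\omega+\omega\Big)F(s_0).
$$

On the other hand, $P_0=F[\omega-W+\rho/2-G/(4\omega)]$ at $s_0$. Hence

$$
c<\tfrac12\omega\rho(s_0)-\tfrac14G(s_0). \tag{17}
$$

It follows that, at $s_0$,

$$
W'=c+G-\omega\rho<\tfrac34G-\tfrac12\omega F\le0 .
$$

This excludes $s_0=0$.

*Step 2: a comparison when $s_0>0$.* For $0\le s<s_0$, put $a=\omega(s_0-s)$, $b=\omega s$ and $\vartheta=\tau(s_0)/\omega\le2/3$. Define

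$$
\widetilde W(s)=\big[F(s_0)+sG(s_0)\big]e^{a}+cs-\mu_++\omega .
$$

By (17) and $e^a\ge1+a+a^2/2$,

$$
\begin{aligned}
\widetilde W(s)-W(s_0)&=F(s_0)\left[(1+\vartheta b)e^a-1-\vartheta(a+b)\right]-ca/\omega\\
&>aF(s_0)\left[\tfrac12-\tfrac34\vartheta+\tfrac12(1-\vartheta)a+\tfrac12\vartheta b\right]>0 .
\end{aligned}
$$

So $\widetilde W>0$ on $[0,s_0)$.

By Step 1, $W>0$ just to the left of $s_0$. Let $(s_1,s_0)$ be the maximal interval on which this holds. Since $\varphi_\omega'=\chi_\omega'=0$ at $s_0$, Eq. (13) shows that both functions decrease on this interval. As $\rho=e^{-\omega s}(\varphi_\omega^2+s\chi_\omega^2)$, this gives $W\ge\widetilde W>0$ on $[s_1,s_0)$, and so $s_1=0$. Then $se^{-\omega s}\varphi_\omega'$ is strictly increasing on $[0,s_0]$ and vanishes at both ends. This contradiction proves $\eta>0$.

*Step 3: the bound on $k$.* By (11), $k(0)=\omega-\eta(0)<1$, and hence $\rho(0)=\mu_--2k(0)>\mu_--2$.

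Suppose that $k>1$ somewhere. By (14), $k$ attains its maximum $\bar k>1$ at some $\bar s>0$. Differentiating the first equation in (11) gives $\rho'(\bar s)\ge\frac12(\bar k^2-1)>0$. Now

$$
\rho'=F[\tau(1-sk)-q]\ge Fj,\qquad j(s)=\tau(1-\bar ks)-q,
$$

with equality at $\bar s$. So $j(\bar s)>0$, which forces $\bar k\bar s<1$. Equation (11) then gives

$$
\rho(\bar s)=\mu_--2\bar k+\tfrac12\bar s(\bar k^2-1)<\mu_--2 .
$$

Consider the maximal interval ending at $\bar s$ on which $j>0$. There $\rho$ is increasing, so $\rho<\mu_--2$, and also $q<1-s$. By (8),

$$
sq'>2-\omega-\tfrac12s-(1-s)>0 .
$$

Thus $j$ is decreasing on this interval, which must therefore extend to $s=0$. This gives $\rho(0)<\mu_--2$, a contradiction. ∎

We can now finish the proof of Theorem 1. At $\ell=0$, the conditions

$$
\eta>0\ \text{ on } [0,\infty),\qquad \tau(0)<2\omega/3
$$

hold by Lemma 2. They are open in $\ell$: on bounded $s$-intervals this follows from Lemma 1 and elliptic regularity, and for large $s$ from (15). If they never fail, then $\ell_*=1$. Otherwise let $\tilde\ell$ be the first value at which they fail. By continuity and Lemma 3, at $\tilde\ell$ we still have $\eta>0$, so that $\tau(0)=2\omega/3$. Lemma 2 gives $\ell_*>\tilde\ell$.

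We work at $\tilde\ell$ and write $F_0=F(0)$. By (8) and (11), $\mu_+=F_0+q(0)\le F_0+\omega$. Integrating (16) gives

$$
\int_0^\infty F\,ds\le2P_0(0)\le2F_0\left(\omega+\tfrac13F_0\right),
$$

$$
\int_0^\infty sG(1+k^2)\,ds\ge2P_1(0)=F_0\left(\tfrac43\omega+\tfrac13F_0\right).
$$

So the second integral exceeds half of the first.

Since $0<k\le1$, we have both $\int sGk^2\le\int sG$ and

$$
\int sGk^2\le\int sGk=\int G\le2\omega\int sG,
$$

where the last step uses (12). Finally, $\pi\int F=(1-\tilde\ell)N$ and $\pi\int sG=\tilde\ell N$. Therefore

$$
\ell_*>\tilde\ell>\frac1{3+2\min(1,2\omega)}\ge\frac15 . \tag{18}
$$

For large $N$, the trial function $re^{i\theta}f_0$ gives $\omega\le\int F/\int sF$. Since $F\le F_0\le\mu_+$, we have $\int sF\ge(\int F)^2/(2\mu_+)$, and so $\omega\le2\pi\mu_+/N_0$. Also $\mu_+N\le2E_0(S)=O(N^{3/2})$, as one sees by dilating fixed trial profiles by $N^{1/4}$. Thus $\omega=O(N^{-1/2})$ uniformly for $\ell\le1/3$, and (18) gives $\liminf\ell_*\ge1/3$. Theorem 1 is proved. ∎

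### C. Vortex–vortex and VL–VL states for unequal interactions

We now prove Theorem 2. Let $X_{\rm r}\subset X$ be the fixed space of the involution $\Psi(r,\theta,z)\mapsto\overline{\Psi(r,-\theta,z)}$. The functionals $E_\varepsilon$, $L$ and $N_\pm$ are invariant under it. Critical points in $X_{\rm r}$ are therefore critical points in $X$.

The linearization at $\Psi^0$ is the symmetric operator

$$
\mathcal A\xi=K\xi+2\operatorname{Re}\big(\overline{\Psi^0}\cdot\xi\big)\Psi^0,\qquad
\langle\xi,\mathcal A\xi\rangle=\langle\xi,K\xi\rangle+2\big\|\operatorname{Re}(\overline{\Psi^0}\cdot\xi)\big\|^2 .
$$

For $\omega<1$ we have $h-\omega\hat L\ge(1-\omega)h$. So $\mathcal A$ is a compact perturbation of an isomorphism $X\to X^*$, and no small divisors occur. The operators for different $\delta$ are conjugate under $R(\delta)$.

*The exceptional set.* The vector $\zeta=\partial_\delta\Psi^0$ lies in $X_{\rm r}\cap\ker\mathcal A$. Let $Z$ be the set of $\ell\in(0,\ell_1)$ for which $X_{\rm r}\cap\ker\mathcal A\neq\mathbb R\zeta$.

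Under (G), the argument following (7) gives

$$
\ker\mathcal A=\{M\Psi^0:\ M^*=-M\}. \tag{19}
$$

Its intersection with $X_{\rm r}$ corresponds to real $M$, and equals $\mathbb R\zeta$. So $Z$ does not meet $(0,\ell_*)$.

Moreover, $\ell\notin Z$ exactly when $\mathcal A+\langle\zeta,\cdot\rangle\zeta$ is invertible on $X_{\rm r}$. This family is analytic in $\ell\in(0,\ell_1)$. By the analytic Fredholm theorem [18], an analytic family of the form identity plus compact, on a connected set, is invertible either nowhere or outside a discrete set. Since $\ell_*>0$, the second case holds.

*Continuation.* We solve the critical point equation together with the three constraints on $N_\pm$ and $L$. The unknowns are $\Psi\in X_{\rm r}$, $\omega^\varepsilon$ and $\nu_\pm$. The linearized problem is Fredholm of index zero, and an element of its kernel satisfies

$$
\mathcal A\xi=\dot\omega\,\hat L\Psi^0+(\dot\nu_-\Psi^0_-,\dot\nu_+\Psi^0_+)^T,\qquad
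\langle\Psi_\pm^0,\xi_\pm\rangle=\langle\hat L\Psi^0,\xi\rangle=0. \tag{20}
$$

Pair the first equation with $\zeta$. Since $L$ and $N$ do not depend on $\delta$, this gives $(\dot\nu_--\dot\nu_+)\,\partial_\delta N_-=0$. By (4),

$$
\partial_\delta N_-=N(1-2\ell)\sin2\delta\neq0, \tag{21}
$$

so $\dot\nu_-=\dot\nu_+$.

The right side of (20) then belongs to the space $X_0$ of pairs $R(\delta)(ae^{i\theta},b)^T$ with $a,b$ real and axisymmetric. Both $X_0$ and its orthogonal complement are invariant under $\mathcal A$. On $X_0$, the quadratic form is

$$
\langle a,(H_1-e_1)a\rangle+\langle b,(H_0-e_0)b\rangle+2\|f_1a+f_0b\|^2 .
$$

It is positive definite, because $f_0^2$ and $f_1^2$ are linearly independent.

Let $\xi_0$ be the component of $\xi$ in $X_0$. The constraints give $\langle\xi_0,\mathcal A\xi_0\rangle=\langle\xi,\mathcal A\xi\rangle=0$, so $\xi_0=0$. Hence the right side of (20) vanishes, and $\dot\omega=\dot\nu_\pm=0$. For $\ell\notin Z$ it follows that $\xi\in\mathbb R\zeta$, and the constraint on $N_-$, with (21), gives $\xi=0$.

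The implicit function theorem now provides the solution, analytic in $(\varepsilon,N_\pm,L)$.

*The frequency.* Let $\mathcal E(\varepsilon,N_\pm,L)$ be the energy of this solution. Because the solution is a constrained critical point,

$$
\partial_L\mathcal E=\omega^\varepsilon,\qquad \mathcal E=E_0(\Psi^0)+Q_\varepsilon(\Psi^0)+O(|\varepsilon|^2),
$$

which proves (6). The densities of $\Psi^0$ are

$$
|\Psi^0_\mp|^2=\tfrac12\rho\pm\left[\tfrac12(f_1^2-f_0^2)\cos2\delta-f_0f_1\sin2\delta\cos\theta\right].
$$

Their first angular harmonic is nonzero and stays so for small $\varepsilon$. This gives the minimal period. Substitution also gives

$$
\begin{aligned}
Q_\varepsilon(\Psi^0)={}&\frac{\varepsilon_{11}+2\varepsilon_{12}+\varepsilon_{22}}8\int\rho^2+\frac{\varepsilon_{11}-\varepsilon_{22}}4\cos2\delta\int(f_1^4-f_0^4)\\
&+\frac{\varepsilon_{11}-2\varepsilon_{12}+\varepsilon_{22}}8\int\left[(f_1^2-f_0^2)^2\cos^22\delta+2f_0^2f_1^2\sin^22\delta\right].
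\end{aligned}
$$

In (6), $\delta$ varies with $L$ according to (4). The coefficients used in Ref. [5] have $\varepsilon_{12}=0$ and $\varepsilon_{22}=-\varepsilon_{11}$. In that direction, the first-order shift at fixed $N_\pm$ and $L$ vanishes for equal populations.

*The vortices in 2D.* By Lemma 2, $u=f_1/f_0$ starts from zero and has a positive radial derivative, with $ru_r/u=p$. For large $s$, integrating (10) from infinity and using (14) gives

$$
p(s)\ge\Big(\omega-\frac1{2s}\Big)\frac1{F(s)}\int_s^\infty F\ge\omega-\frac1{2s}.
$$

So $u\to\infty$, and $ue^{i\theta}$ is an orientation-preserving diffeomorphism of the plane. Thus $\Psi^0_-$ vanishes only at $u=\tan\delta$, $\theta=0$, and $\Psi^0_+$ only at $u=\cot\delta$, $\theta=\pi$. Both zeros are nondegenerate, of charge one.

By elliptic regularity, $\Psi^\varepsilon\to\Psi^0$ in $C^1$ on compact sets. The zeros therefore persist and remain unique in a fixed disc. The reflection symmetry keeps them on the line $\theta\in\{0,\pi\}$. Theorem 2 is proved. ∎

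### D. Stability of the breathing states

We prove Theorem 3 by the energy–momentum method [19]. Let $N_-^0=N_-(\Psi^0)$, and consider

$$
V_\varepsilon=E_\varepsilon-\omega^\varepsilon L-\nu_-^\varepsilon N_--\nu_+^\varepsilon N_++(N_--N_-^0)^2 .
$$

This functional is conserved by (1), invariant under phase shifts and rotations, and critical on $\Gamma_\varepsilon$.

Under (G), the Hessian of $V_0$ at $\Psi^0$ is nonnegative and Fredholm. By (19) and (21), the last term of $V_0$ reduces its kernel from four real dimensions to three. The kernel contains the three independent vectors $i(\Psi_-^0,0)$, $i(0,\Psi^0_+)$ and $\partial_\theta\Psi^0$, so it is the tangent space of $\Gamma_0$. The Hessian is therefore coercive on the $X$-orthogonal complement $Y$ of this space.

By continuity, $V_\varepsilon$ is uniformly convex on a fixed ball about $\Psi^0$ in $\Psi^0+Y$, for all small $\varepsilon$. The three tangent vectors are odd under the involution of section III.C, while $\Psi^\varepsilon-\Psi^0$ is even. Hence the critical point $\Psi^\varepsilon$ lies in this ball.

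Any $\Phi$ near $\Gamma_0$ can be moved into the same ball, by the phase shifts and rotation that minimize its distance to $\Psi^0$. On a fixed neighborhood of $\Gamma_0$ we thus have

$$
C_1\operatorname{dist}_X(\Phi,\Gamma_\varepsilon)^2\le V_\varepsilon(\Phi)-V_\varepsilon(\Psi^\varepsilon)\le C_2\operatorname{dist}_X(\Phi,\Gamma_\varepsilon)^2, \tag{22}
$$

with $C_1,C_2>0$ independent of $\varepsilon$. The upper bound is Taylor's theorem at the nearest point of $\Gamma_\varepsilon$. Since $V_\varepsilon$ is conserved and $\Phi(t)$ is continuous in $X$, a solution that starts close to $\Gamma_\varepsilon$ cannot leave this neighborhood. The stability estimate follows from (22).

For global minimality, let $\Phi$ have the same $N_\pm$ and $L$ as $\Psi^\varepsilon$, with $E_\varepsilon(\Phi)\le E_\varepsilon(\Psi^\varepsilon)$. Since $E_\varepsilon\ge(1-|\varepsilon|)E_0$, Eq. (7) gives

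$$
\langle\Phi,K\Phi\rangle+\tfrac12\big\||\Phi|^2-\rho\big\|^2=O(|\varepsilon|).
$$

The operator $K$ is coercive away from its finite-dimensional kernel. Along any sequence $\varepsilon\to0$, a subsequence of such states therefore converges in $X$ to some $US$, with $U\in U(2)$ and $N_-(US)=N_-^0$.

As $\ell\ne1/2$, this forces $|U_{11}|=\cos\delta$. Hence

$$
U=\operatorname{diag}(e^{i\alpha},e^{i\beta})\,R(\delta)\,\operatorname{diag}(e^{i\gamma},1)
$$

for some real $\alpha,\beta,\gamma$. The last factor acts on $S$ as a spatial rotation, so $US\in\Gamma_0$.

For small $\varepsilon$, then, every such $\Phi$ lies in the neighborhood where (22) holds. Since $V_\varepsilon(\Phi)\le V_\varepsilon(\Psi^\varepsilon)$, it belongs to $\Gamma_\varepsilon$. Theorem 3 is proved. ∎

## IV. Concluding remarks and future challenges

We have shown that the vortex–vortex and VL–VL breathing patterns outlive the symmetry used to construct them. They continue as exact solutions to unequal interaction coefficients, at any atom number. For $\ell<\ell_*$ and $\ell\neq1/2$, they are also the ground states at fixed populations and angular momentum, and they are stable for all time.

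The results have several limits. The admissible size of $\varepsilon$ depends on $(N,\ell,\delta)$ and has not been quantified. The trapped vortex and vortex-line examples of Ref. [5] with equal coefficients have $\Delta\mu/\Omega=0.75$ and $0.8$, within the frequency range of Theorem 2. We have not determined whether these particular values avoid $Z$ or satisfy (G). The 2D example with unequal coefficients, in which strong density modulations were seen, has $\Delta\mu/\Omega=5$. There $h-\omega\hat L$ is unbounded below, and our argument does not apply. Dark–dark solitons and vortex-ring pairs are not rigid rotations and are not covered either.

We do not expect the constant $1/5$ to be optimal. It would be interesting to decide whether $\ell_*\ge1/2$ for all $N$, in both 2D and 3D. Theorem 3 would then cover the whole range $0<L<\min(N_-,N_+)$ at every coupling.
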